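\documentclass[oneside,10pt,DIV=14,titlepage=false]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lapn}{\Delta^{\frac n4}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Interior and Boundary Regularity for\\
Antisymmetric Fractional Systems without a Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Schikorra's interior and boundary regularity theorems
for $\lapn v=\Omega v$, the model system for $n/2$-harmonic maps. The proof is the
same in every dimension and uses no change of gauge, no Lorentz space estimates
and no iteration. A Schur test gives bounded solutions of the linear adjoint
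system, and an inversion turns them into a Green function. Testing with it shows
in one step that $v$ is locally bounded.\\[0.5ex]
\textbf{Keywords:} Antisymmetric potentials, fractional Laplacian, Kelvin
transform, boundary continuity.\\
\textbf{AMS Classification:} 35B65, 35R11, 58E20.
\end{abstract}

\tableofcontents

\section{Introduction}

H\'elein \cite{Hel91} obtained the smoothness of weakly harmonic maps on surfaces
by writing their equation in a well-chosen moving frame. Rivi\`ere \cite{Riv07}
showed that the structure responsible for this is an antisymmetric potential,
which can be improved by a rotation in the manner of Uhlenbeck \cite{Uhl82}. For
fractional harmonic maps the corresponding model, due to Da Lio and Rivi\`ere
\cite{DR11b}, is
\begin{equation}\label{eq:pde}
 \lapn v=\Omega v\quad\text{in }D.
\end{equation}
Here $n,N\ge1$, the set $D\subset\R^n$ is open, $v\in L^2(\R^n,\R^N)$, and
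$\Omega\in L^2(D,so(N))$. For $D=\R^n$, higher integrability of $v$ goes back to
\cite{DR11b} and to Da Lio \cite{DL13}. Schikorra \cite{Sch11} treated domains
and proved continuity up to the boundary. He constructs the rotation by
minimizing an energy, proves localized commutator estimates in Lorentz spaces,
and iterates a decay inequality with tails. The later treatments known to us,
which include more general systems \cite{Sch15,DS17,MS18,DR19,DMS21}, also begin
by solving a nonlinear problem for an $SO(N)$-valued gauge.

We show that for \eqref{eq:pde} these steps can be omitted. The following two
statements contain Theorems 1.1 and 1.2 of \cite{Sch11}.

\begin{theorem}\label{th:int}
There are constants $\eps,C>0$, depending only on $n$, such that every solution
$v\in L^2(\R^n,\R^N)$ of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:sup}
 \|v\|_{\infty,B_r(x)}\le C\,r^{-\frac n2}\,\|v\|_{2}
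 \quad\text{whenever }B_{3r}(x)\subset D\text{ and }
 \|\Omega\|_{2,B_{3r}(x)}\le\eps .
\end{equation}
Hence, whatever the size of $\Omega$, we have $v\in L^p_{loc}(D)$ for all
$p\in[1,\infty]$, and each $\tilde D\subset\subset D$ admits an $R>0$ with
\begin{equation}\label{eq:morrey}
 \sup_{x\in\tilde D,\ 0<r<R} r^{-\frac n2}\,\|v\|_{(2,\infty),B_r(x)}<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:bd}
Suppose that $u\in L^2(\R^n,\R^N)$ and that $v:=\lapn u\in L^2(\R^n,\R^N)$ solves
\eqref{eq:pde}. Then $u\in C^{0,\frac12}_{loc}(D)$. Suppose in addition that the
restriction of $u$ to $\R^n\setminus D$ is continuous, and that for some
$\theta>0$
\begin{equation}\label{eq:density}
 |B_r(z)\setminus D|\ge\theta\,|B_r(z)|
 \quad\text{for all }z\in\partial D,\ r\in(0,1).
\end{equation}
Then $u\in C^0(\R^n)$.
\end{theorem}

Every bounded Lipschitz domain satisfies \eqref{eq:density}, so the smooth
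domains of \cite{Sch11} are covered. In \cite{Sch11} the Morrey and H\"older
estimates are stated with some positive exponent, and the integrability for
$p<\infty$. H\"older continuity in $D$ is local there as well, see
\cite[Section 7]{Sch11}.

We now describe the proof. Put
\[
 s:=\frac n2,\qquad k(x):=|x|^{-s},\qquad If:=k*f ,
\]
so that $I$ is the Riesz potential inverting $\lapn$. We need a single
compensation estimate, and it follows from Schur's test.

\begin{lemma}\label{la:quad}
There is $C_0=C_0(n)>0$ such that every compactly supported
$g\in L^\infty(\R^n,\R^N)$ satisfies
\[
 |Ig|^2-2\,I(g\cdot Ig)\le C_0\,\|g\|_2^2\quad\text{everywhere in }\R^n .
\]
\end{lemma}

From now on $\eps>0$ is fixed by $C_0\,\eps^2=\frac34$. If $A$ is antisymmetric,
the adjoint of $\lapn-A$ is $\lapn+A$, and $w\cdot Aw=0$. This identity turns
Lemma~\ref{la:quad} into a substitute for the maximum principle.

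\begin{lemma}\label{la:adj}
Let $A\in L^\infty(\R^n,so(N))$ have compact support and $\|A\|_2\le\eps$. For
every $a\in\R^N$ there is a continuous $w:\R^n\to\R^N$ with
\[
 w+I(Aw)=a,\qquad \|w\|_\infty\le2|a| .
\]
\end{lemma}

The inversion $x\mapsto x/|x|^2$ preserves the form of the system and the
$L^2$-norm of the potential. It transforms $w$ into a Green function bounded by
$2|a|k$, and duality gives the following inequality.

\begin{lemma}\label{la:kato}
Let $A\in L^2(\R^n,so(N))$ with $\|A\|_2\le\eps$. Let $f\in L^1(\R^n,\R^N)$,
$b\in\R^N$ and $V:=b+If$. Then, at every point $x$ with $I|f|(x)<\infty$,
\begin{equation}\label{eq:kato}
 |V(x)|\le 2|b|+2\,I\big(|f-AV|\big)(x).
\end{equation}
\end{lemma}

Locally, a solution of \eqref{eq:pde} differs from the Riesz potential of
$\Omega v$ by a Lipschitz function. So Theorem~\ref{th:int} follows from one
application of \eqref{eq:kato}.

Several ingredients come from earlier work. The left-hand side in
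Lemma~\ref{la:quad} is the Riesz potential of the three-term commutator of Da Lio
and Rivi\`ere \cite{DR11a}. The inequality is a weak form of the known
$L^{2,1}$-estimate for that commutator, cf.\ \cite[Remark 3.5]{Sch11}. Our direct
proof uses in physical space the cancellation that Schikorra \cite{Sch12},
following Tartar \cite{Tar85}, used in frequency space. The closest precedent for
Lemma~\ref{la:adj} is Rivi\`ere's work \cite{Riv11} on $-\Delta v=\Omega v$. He
constructs bounded solutions of the adjoint system by a change of gauge, followed
by the maximum principle for a squared norm. Inequality \eqref{eq:kato} is
modelled on Kato's inequality \cite{Kat72}, which is limited to operators of order
at most two, that is, to $n\le4$. The use of inversions to find Green functions
for Riesz potentials goes back to M.~Riesz \cite{Rie38}. At the boundary we follow
the idea of Hildebrandt and Kaul \cite{HK72} as adapted in \cite{Sch11}, with
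averages in place of the reflection. What appears to be new is that
Lemma~\ref{la:quad} alone controls the adjoint system, and that
\eqref{eq:kato} then replaces the whole decay argument.

\medskip
\noindent\emph{Notation.}
We use the Fourier transform
$\varphi^\wedge(\xi)=\int\varphi(x)e^{-2\pi i x\cdot\xi}\,dx$, and $\lapn$ is the
operator with symbol $|\xi|^{s}$. Other normalizations differ by a nonzero real
factor, which can be absorbed into $\Omega$. For $v\in L^2(\R^n)$, the statement
$\lapn v=f$ in $D$ means $\int v\,\lapn\varphi=\int f\varphi$ for all
$\varphi\in C_0^\infty(D)$. The space $H^{s}$ consists of all $u\in L^2(\R^n)$
with $\lapn u\in L^2(\R^n)$. We write $\|\cdot\|_{p,E}$ for the norm of $L^p(E)$
and omit $E$ if $E=\R^n$. The weak $L^2$-quasinorm $\|\cdot\|_{(2,\infty),E}$ is
at most $\|\cdot\|_{2,E}$. Matrices carry the Hilbert--Schmidt norm, $so(N)$
denotes the real antisymmetric $N\times N$ matrices, $(u)_E$ is the mean of $u$
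over $E$, and $B_r:=B_r(0)$. Constants $C$ depend only on $n$.

\section{Preliminaries}

\subsection{Riesz Potential and Scaling}
We use the classical identity $k^\wedge=k$ of tempered distributions, see
\cite[Chapter V, \S1]{Ste70}. Fix a real radial $\eta\in C_0^\infty(B_1)$ with
$\eta=1$ near the origin, and set
\[
 \kappa:=\eta k .
\]
Then $\kappa\in L^1(\R^n)$, while $k-\kappa$ is smooth and bounded with bounded
gradient. In particular, if $f\in L^1(\R^n)$, then $I|f|$ is locally integrable
and hence finite almost everywhere. If $g$ is bounded with compact support, then
$I|g|$ is bounded.

For $x\in\R^n$ and $r>0$, replacing $u$, $v$, $\Omega$ by
\begin{equation}\label{eq:scaling}
 u(x+r\,\cdot),\qquad r^{s}v(x+r\,\cdot),\qquad r^{s}\Omega(x+r\,\cdot)
\end{equation}
preserves the relation $v=\lapn u$, equation \eqref{eq:pde} on the rescaled
domain, and the $L^2$-norms of $v$ and $\Omega$.

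\subsection{A Local Inverse of the Fractional Laplacian}
The next lemma is the standard parametrix construction. It is the only
localization we need.

\begin{lemma}\label{la:param}
There is $\rho\in L^2(\R^n)$ with the following properties. If $v\in L^2(\R^n)$,
$f\in L^1_{loc}(\R^n)$ and $\lapn v=f$ in $B_3$, then
\begin{equation}\label{eq:param}
 v=\kappa*f+\rho*v\quad\text{almost everywhere in }B_2 .
\end{equation}
Moreover, for all $v\in L^2(\R^n)$ and $u\in H^s$,
\begin{equation}\label{eq:rho}
 \|\rho*v\|_\infty+\|\nabla(\rho*v)\|_\infty\le C\|v\|_2,\qquad
 \|\nabla(\rho*u)\|_\infty\le C\|\lapn u\|_2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:param}]
The function $m(\xi):=1-|\xi|^s\kappa^\wedge(\xi)$ is continuous, real and even.
Away from the origin it equals $|\xi|^s(k-\kappa)^\wedge$, because $k^\wedge=k$.
The derivatives of $k-\kappa$ of any order $j>s$ are integrable, so
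$|m(\xi)|\le C_j|\xi|^{s-j}$. Thus $m$ decays faster than any power, and since
$|\xi|^{2-n}$ is locally integrable,
\[
 \big(1+|\xi|+|\xi|^{1-s}\big)\,m\in L^2(\R^n).
\]
Define the real even function $\rho$ by $\rho^\wedge=m$. Fourier inversion and the
Cauchy--Schwarz inequality give \eqref{eq:rho}.

For $\varphi\in C_0^\infty(B_2)$ we have $\kappa*\varphi\in C_0^\infty(B_3)$ and
$\lapn(\kappa*\varphi)=\varphi-\rho*\varphi$. Therefore
\[
 \int v\,(\varphi-\rho*\varphi)=\int f\,(\kappa*\varphi).
\]
As $\rho$ and $\kappa$ are even, this is \eqref{eq:param}.
\end{proof}

\section{A Schur Test: Proof of Lemma~\ref{la:quad}}

\begin{proof}[Proof of Lemma~\ref{la:quad}]
By translation it suffices to consider the origin. There both terms are
absolutely convergent double integrals. Symmetrizing the second one in $x$ and
$y$, we get
\[
 |Ig(0)|^2-2\,I(g\cdot Ig)(0)
 =\iint K(x,y)\,\frac{g(x)}{|y|^s}\cdot\frac{g(y)}{|x|^s}\,dx\,dy,
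 \qquad K(x,y):=1-\frac{|x|^s+|y|^s}{|x-y|^s}.
\]
We use $|p\cdot q|\le\frac12|p|^2+\frac12|q|^2$, the symmetry of $K$, and $2s=n$
to bound this by
\[
 \int|g(x)|^2\left(\int|K(x,y)|\,\frac{dy}{|y|^n}\right)dx .
\]
Both $K$ and the measure $|y|^{-n}dy$ are invariant under rotations and
dilations. So for $x\neq0$ the inner integral equals
\[
 C_0:=\int|K(e,y)|\,\frac{dy}{|y|^n},
\]
where $e$ is any unit vector. This number is finite. Indeed,
$K(e,y)=O(|y|+|y|^s)$ as $y\to0$, and $K(e,y)=O(|y|^{-1}+|y|^{-s})$ as
$|y|\to\infty$, while the singularity $|e-y|^{-s}$ at $y=e$ is integrable.
\end{proof}

\section{The Adjoint System}

\subsection{Bounded Solutions: Proof of Lemma~\ref{la:adj}}

\begin{proof}[Proof of Lemma~\ref{la:adj}]
Let $X$ be the Banach space of bounded continuous maps $\R^n\to\R^N$, and put
$Tw:=I(Aw)$. If $\|w\|_\infty\le1$, then
\[
 |Tw(x)|\le\int k(x-y)\,|A(y)|\,dy,\qquad
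 |Tw(x)-Tw(x')|\le\int|k(x-y)-k(x'-y)|\,|A(y)|\,dy .
\]
Since $A$ is bounded with compact support, the first integral is bounded and
tends to zero as $|x|\to\infty$, and the second tends to zero as $x'\to x$. By
the Arzel\`a--Ascoli theorem, $T:X\to X$ is compact.

Suppose that $w\in X$ solves $w+Tw=a$, and put $g:=-Aw$, so that $w=a+Ig$.
Antisymmetry gives $g\cdot w=0$, that is, $a\cdot g=-g\cdot Ig$. Applying $I$, we
find $a\cdot Ig=-I(g\cdot Ig)$. Hence, by Lemma~\ref{la:quad},
\[
 |w|^2=|a|^2+|Ig|^2-2\,I(g\cdot Ig)
 \le|a|^2+C_0\|A\|_2^2\,\|w\|_\infty^2
 \le|a|^2+\tfrac34\|w\|_\infty^2 .
\]
This yields $\|w\|_\infty\le2|a|$. The case $a=0$ shows that $\mathrm{Id}+T$ is
injective. As $T$ is compact, $\mathrm{Id}+T$ is then surjective by the Fredholm
alternative, so a solution exists for every $a$.
\end{proof}

\subsection{Inversion and Duality: Proof of Lemma~\ref{la:kato}}

\begin{proof}[Proof of Lemma~\ref{la:kato}]
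We may assume that $x=0$ and that the right-hand side of \eqref{eq:kato} is
finite. We may also assume that $A$ is bounded and has compact support in
$\R^n\setminus\{0\}$. To see this, let $A_j:=A$ on the set where $|A(y)|\le j$ and
$1/j\le|y|\le j$, and $A_j:=0$ elsewhere. Then $|f-A_jV|\le|f|+|f-AV|$, so the
inequality for $A_j$ passes to the limit by dominated convergence.

Write $z^*:=z/|z|^2$. The substitution $y=z^*$ has $dy=|z|^{-2n}dz$, and
\begin{equation}\label{eq:inv}
 |x-z^*|=\frac{|x|\,|x^*-z|}{|z|}\qquad\text{for }x,z\neq0 .
\end{equation}
The potential $\tilde A(z):=|z|^{-n}A(z^*)$ is antisymmetric, bounded and
compactly supported, and $\|\tilde A\|_2=\|A\|_2$. Given a unit vector
$a\in\R^N$, Lemma~\ref{la:adj} provides $w$ with $w+I(\tilde Aw)=a$ and
$|w|\le2$. Set
\[
 G(y):=k(y)\,w(y^*),\qquad\text{so that }|G|\le2k .
\]
Under the substitution $y=z^*$ we have
$A(y)G(y)\,dy=|z|^{-s}\tilde A(z)w(z)\,dz$. Together with \eqref{eq:inv} this
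gives
\begin{align}
 \int AG&=I(\tilde Aw)(0)=a-w(0),\label{eq:mass}\\
 I(AG)(x)&=k(x)\,I(\tilde Aw)(x^*)=k(x)\,a-G(x)
 \qquad\text{for }x\ne0.\label{eq:green}
\end{align}
We now test $f-AV$ with $G$. The integrals below converge absolutely, because $f$
and $kf$ are integrable and $AG$ is bounded with compact support. By antisymmetry,
Fubini's theorem, \eqref{eq:mass} and \eqref{eq:green},
\begin{align*}
 \int G\cdot(f-AV)
 &=\int G\cdot f+\int AG\cdot(If+b)\\
 &=\int\big(G+I(AG)\big)\cdot f+\big(a-w(0)\big)\cdot b\\
 &=a\cdot V(0)-w(0)\cdot b .
\end{align*}
Thus $a\cdot V(0)\le2|b|+2\int k\,|f-AV|$ for every unit vector $a$, which is
\eqref{eq:kato}.
\end{proof}

\section{Local Boundedness: Proof of Theorem~\ref{th:int}}

\begin{proof}[Proof of Theorem~\ref{th:int}]
By \eqref{eq:scaling} it suffices to prove \eqref{eq:sup} for the ball $B_1$. So
let $B_3\subset D$ and $\|\Omega\|_{2,B_3}\le\eps$, and put
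\[
 f:=\chi_{B_3}\Omega v,\qquad A:=\chi_{B_2}\Omega,\qquad
 h:=\rho*v-(k-\kappa)*f .
\]
Then $\|A\|_2\le\eps$ and $\|f\|_1\le\eps\|v\|_2$. Since $k-\kappa$ and its
gradient are bounded, Lemma~\ref{la:param} gives
\[
 v=h+If\quad\text{almost everywhere in }B_2,\qquad
 \|h\|_\infty+\|\nabla h\|_\infty\le C\|v\|_2 .
\]
Almost every $x\in B_1$ satisfies $I|f|(x)<\infty$ and $v(x)=h(x)+If(x)$. Fix such
an $x$, and let $b:=h(x)$ and $V:=b+If$. Then $V(x)=v(x)$ and, almost everywhere,
\[
 f-AV=\begin{cases}
  A(v-V)=A\,\big(h-h(x)\big)&\text{in }B_2,\\
  f&\text{in }\R^n\setminus B_2 .
 \end{cases}
\]
As $k(x-y)\le1$ for $y\notin B_2$, Lemma~\ref{la:kato} yields
\[
 |v(x)|\le2\|h\|_\infty
 +2\|\nabla h\|_\infty\int_{B_2}|x-y|^{1-s}\,|A(y)|\,dy+2\|f\|_1
 \le C\|v\|_2 .
\]
In the last step we used the Cauchy--Schwarz inequality and
$\int_{B_2}|x-y|^{2-n}\,dy\le C$. This proves \eqref{eq:sup}.

At any point of $D$ the hypotheses of \eqref{eq:sup} hold for small $r$, by
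absolute continuity of the integral. Hence $v\in L^\infty_{loc}(D)$. Given
$\tilde D\subset\subset D$, choose $R>0$ so that the $R$-neighbourhood $U$ of
$\tilde D$ is relatively compact in $D$. For $x\in\tilde D$ and $r<R$ we obtain
\[
 \|v\|_{(2,\infty),B_r(x)}\le\|v\|_{2,B_r(x)}
 \le C\,r^{\frac n2}\,\|v\|_{\infty,U},
\]
which is \eqref{eq:morrey}.
\end{proof}

\section{From Boundedness to Continuity: Proof of Theorem~\ref{th:bd}}

For any $u\in H^s$ and $v:=\lapn u$, Lemma~\ref{la:param} gives
\begin{equation}\label{eq:usplit}
 u=\kappa*v+\rho*u\quad\text{almost everywhere in }B_2,\qquad
 \|\nabla(\rho*u)\|_\infty\le C\|v\|_2 .
\end{equation}
Both parts of the theorem rest on this decomposition.

\subsection{Interior Points}

\begin{lemma}\label{la:hoelder}
Let $u\in H^s$ and let $v:=\lapn u$ solve \eqref{eq:pde}. If $B_{6r}(x)\subset D$
and $\|\Omega\|_{2,B_{6r}(x)}\le\eps$, then, after modification on a null set,
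\[
 |u(y)-u(y')|\le C\left(\frac{|y-y'|}{r}\right)^{\frac12}\|v\|_2
 \quad\text{for all }y,y'\in B_r(x).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:hoelder}]
By \eqref{eq:scaling} we may take $B_r(x)=B_1$. Then
$\|v\|_{\infty,B_2}\le C\|v\|_2$ by Theorem~\ref{th:int}. In view of
\eqref{eq:usplit}, only $\kappa*v$ remains to be estimated. Let $y,y'\in B_1$ and
$\delta:=|y-y'|>0$. Since $\supp\kappa\subset B_1$ and $s\le n-\frac12$, we have
$|\kappa(z)|+|z|\,|\nabla\kappa(z)|\le C|z|^{\frac12-n}$. Splitting the integral
at $|z|=2\delta$, we find
\[
 \int|\kappa(z+y-y')-\kappa(z)|\,dz
 \le2\int_{|z|<3\delta}|\kappa|+\delta\int_{|z|>\delta}|\nabla\kappa|
 \le C\delta^{\frac12}.
\]
The functions $\kappa(y-\cdot)$ and $\kappa(y'-\cdot)$ are supported in $B_2$, so
\[
 |\kappa*v(y)-\kappa*v(y')|\le C\delta^{\frac12}\,\|v\|_{\infty,B_2}
 \le C\delta^{\frac12}\,\|v\|_2 .\qedhere
\]
\end{proof}

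\subsection{Boundary Points}
It is well known that functions in $H^{s}$ have vanishing mean oscillation, cf.\
\cite{BN95} and \cite[Lemma 7.3]{Sch11}. We include the short proof that
\eqref{eq:usplit} provides.

\begin{lemma}\label{la:vmo}
For every $u\in H^s$,
\[
 \omega_u(r):=\sup_{x\in\R^n}\frac1{|B_r|}\int_{B_r(x)}\big|u-(u)_{B_r(x)}\big|
 \ \longrightarrow\ 0\quad\text{as }r\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:vmo}]
By \eqref{eq:usplit} and $\|\kappa*v\|_2\le\|\kappa\|_1\|v\|_2$, the mean
oscillation of $u$ on $B_1$ is at most $C\|\lapn u\|_2$. By \eqref{eq:scaling} the
same bound holds on every ball. Applying it to $u-\varphi$ for a Schwartz function
$\varphi$, we get
\[
 \omega_u(r)\le C\|\lapn(u-\varphi)\|_2+2r\|\nabla\varphi\|_\infty .
\]
The claim follows because Schwartz functions are dense in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bd}]
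Lemma~\ref{la:hoelder} applies on a small ball around each point of $D$, so
$u\in C^{0,\frac12}_{loc}(D)$. For the second claim we use this representative in
$D$ and the given continuous one on $\R^n\setminus D$. We must show that
$u(x)\to u(z)$ when $x\in D$ tends to a point $z\in\partial D$.

Fix $\mu\in(0,\frac16)$ and write $d:=\dist(x,\partial D)\le|x-z|$. For $x$ close
to $z$ we have $d<1$ and $\|\Omega\|_{2,B_d(x)}\le\eps$. Consider the ball
$B:=B_{2d}(x)$ and its subsets
\[
 E:=B_{\mu d}(x),\qquad F:=B\setminus D .
\]
We have $|E|=2^{-n}\mu^n|B|$. Since $B$ contains a ball of radius $d$ centred on
$\partial D$, condition \eqref{eq:density} gives $|F|\ge2^{-n}\theta|B|$.
Comparing both means with $(u)_B$, we obtain
\[
 |(u)_E-(u)_F|\le2^n\big(\mu^{-n}+\theta^{-1}\big)\,\omega_u(2d).
\]
Lemma~\ref{la:hoelder} with $r=d/6$ bounds $|u(x)-(u)_E|$, and
$F\subset B_{3|x-z|}(z)\setminus D$. Altogether,
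\[
 |u(x)-u(z)|\le C\mu^{\frac12}\|v\|_2
 +2^n\big(\mu^{-n}+\theta^{-1}\big)\,\omega_u(2d)
 +\sup_{B_{3|x-z|}(z)\setminus D}|u-u(z)| .
\]
As $x\to z$, the second term tends to zero by Lemma~\ref{la:vmo}, and the third by
the continuity of $u$ on $\R^n\setminus D$. Letting $\mu\to0$ afterwards completes
the proof.
\end{proof}

\end{document}
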